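\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Homogenization for GLEs with Long Memory]{Homogenization for Generalized Langevin Equations with Long Memory and the Instability of Subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

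\begin{abstract}
We determine the large-scale motion of a particle obeying a generalized Langevin equation (GLE) with state-dependent coefficients and a completely monotone memory function with a non-integrable power-law tail. The result covers periodic media and, in dimension $d\ge2$, random media with finite range of dependence. The limit is governed by the curl of the coupling between the particle and the bath. On an explicit subspace, determined by the curl-free part of the coupling, the position converges to a fractional Brownian motion whose covariance is given in closed form. In the remaining directions it converges to an independent, non-degenerate Brownian motion. In particular, subdiffusion is unstable for $d\ge 2$: a generic perturbation of size $\nu$ of a constant coupling produces normal diffusion, with diffusivity of order $\nu^2$. Along the way we prove a diffusive invariance principle for GLEs in arbitrary stationary ergodic media, with or without instantaneous friction.
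\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A free particle whose friction has a memory decaying like $t^{-\alpha}$, $0<\alpha<1$, has mean-squared displacement of order $t^\alpha$. This is the standard model of subdiffusion in viscoelastic materials. It is linear and well understood \cite{Kup,MN,DN}. In a heterogeneous material the friction depends on the position, and the equation becomes nonlinear. The basic question of homogenization is then whether the particle still subdiffuses, and with what effective coefficients.

Lim, Wehr and Lewenstein \cite{LWL}, building on \cite{HMVW,LW}, studied GLEs with state-dependent coefficients as models of anomalous diffusion. Their memory functions have finite-dimensional realizations and so decay exponentially. Their limits, of small mass and short memory, are taken on bounded time intervals, and their long-time asymptotics concern constant coefficients. They proposed to extend homogenization to completely monotone memory functions, anticipating new effects from power-law tails. The present paper does this for the limit of large space and time scales. The new effect is that, in two or more dimensions, heterogeneity typically makes the particle \emph{faster}, to the point of changing the exponent to that of normal diffusion.

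The closest large-scale limit theorems known to us assume short memory. Papanicolaou and Varadhan \cite{PV} treated the Langevin equation in a random potential. Ottobre and Pavliotis \cite{OP} treated periodic potentials with a position-independent memory given by a finite sum of exponentials; see also \cite{PSV}. Rigorous work on nonlinear GLEs with power-law memory has centered on confining potentials \cite{GHMN,HMN}. For position-independent power-law memory, the simulations of Goychuk \cite{Goy09,Goy18} indicate that periodic and random potentials do not change the asymptotic subdiffusion.

\subsection{Definitions and Models}

The medium is a standard probability space $(\Omega,\PP)$, with expectation $\EE$, carrying a measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\RR^d}$. We identify a function $b$ on $\Omega$ with the stationary field $b(x)=b(\tau_x\omega)$. We call it a \emph{smooth field} if it is $C^\infty$ in $x$ and each derivative, including that of order zero, is bounded by a deterministic constant. The medium is \emph{periodic} if $\Omega$ is the quotient of $\RR^d$ by a lattice. A field has \emph{finite range} if, for some $r_0$, its restrictions to any two sets at distance greater than $r_0$ are independent. The superscript $^*$ denotes transposition.

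Let $V$, $\gamma_0$ and $g$ be fields with values in $\RR$, in the symmetric $d\times d$ matrices and in $\RR^{d\times q}$. The GLE is $dx_t=v_t\,dt$, $x_0=0$, and
\begin{equation}\label{gle}
\begin{aligned}
dv_t={}&-\nabla V(x_t)\,dt-\gamma_0(x_t)v_t\,dt+\sqrt{2\gamma_0(x_t)}\,dW_t\\
&-g(x_t)\Big(\int_0^t\kappa(t-r)g^*(x_r)v_r\,dr\Big)dt+g(x_t)\xi_t\,dt .
\end{aligned}
\end{equation}
Here $W$ is a Wiener process and $\xi$ is a centered stationary Gaussian process in $\RR^q$ with covariance $\kappa(|t-r|)I$. This is the equation of \cite{LWL} with a conservative force, a scalar memory function and the fluctuation-dissipation relation. Mass and temperature are set to one by a choice of units. Memory terms of this product form also appear in \cite{LS} and in coarse-grained molecular dynamics \cite{GZL,LL}.

We normalize $V$ so that $\PP_V=e^{-V}\PP$ is a probability measure, and start in equilibrium: $\omega$ has law $\PP_V$, $v_0$ is standard Gaussian, and $\omega,v_0,W,\xi$ are independent. We write $E$ for the resulting expectation and $\Rightarrow$ for convergence in law in the space of continuous paths, with the locally uniform topology.

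\begin{ass}\label{A1}
$V$, $\gamma_0$ and $g$ are smooth fields, and for some $c>0$ either
\[
\text{\rm (a)}\ \ \gamma_0\ge cI,\qquad\text{or}\qquad \text{\rm (b)}\ \ \gamma_0=0\ \text{ and }\ gg^*\ge cI .
\]
\end{ass}

\begin{ass}\label{A2}
$\kappa(t)=\int e^{-\lambda t}\mu(d\lambda)$ for a non-zero positive measure $\mu$ on $(0,\infty)$ with $\int(1+\lambda^2)\,\mu(d\lambda)<\infty$.
\end{ass}

These two assumptions are in force throughout. Long memory is expressed through the Laplace transform $\hat\kappa(s)=\int(s+\lambda)^{-1}\mu(d\lambda)$ and the length scale
\[
\sigma_T=\big(T/\hat\kappa(1/T)\big)^{1/2}.
\]

\begin{ass}\label{A3}
$\int_0^\infty\kappa(t)\,dt=\infty$, and $\hat\kappa$ is regularly varying at $0$ with index $\alpha-1$ for some $\alpha\in(0,1]$.
\end{ass}

If $\kappa(t)\sim t^{-\alpha}$, then $\sigma_T^2\sim T^\alpha/\Gamma(1-\alpha)$ for $\alpha<1$ and $\sigma_T^2\sim T/\log T$ for $\alpha=1$. Assumption \ref{A3} always gives $\sigma_T\to\infty$ and $\sigma_T=o(\sqrt T)$.

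\begin{defn}\label{geom}
Let $g_i=g^*\ee_i\in\RR^q$ be the rows of $g$, and let $\bar g=\EE g$. The \emph{curl} of the coupling is $F_{ij}=\partial_ig_j-\partial_jg_i\in\RR^q$. Set
\[
\cC=\{a\in\RR^q: F_{ij}\cdot a=0\text{ a.s.\ for all }i,j\},\qquad \cH=\bar g\,\cC\subset\RR^d,\qquad K=\bar gP_{\cC}\bar g^* .
\]
Here $P_{\cC}$ is the orthogonal projection onto $\cC$. The matrix $K$ has range $\cH$, and $K^+$ denotes its inverse on $\cH$, extended by zero on $\cH^\perp$.
\end{defn}

Thus $a\in\cC$ exactly when the vector field $ga$ is a gradient. The relevance of this condition is easy to describe. The bath responds to the path only through the line integral
\begin{equation}\label{Y}
Y_t=\int_0^tg^*(x_r)v_r\,dr ,
\end{equation}
and long memory forces $Y$ to be subdiffusive. If $ga$ is a gradient, then $a\cdot Y_t$ is a function of $x_t$, and the particle is held back. Otherwise the particle can reset $a\cdot Y$ by going around small loops.

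\subsection{Goals, Organization and Summary of Results of the Paper}

\noindent{\bf Goals of the Paper.} We identify the scaling limit of \eqref{gle} in every direction, with no smallness assumption on the coefficients.

\medskip
\noindent{\bf Organization of the Paper.} Section \ref{s:appl} describes the outcome for two classes of models, and Section \ref{s:main} states the general theorems. Section \ref{s:lift} realizes the GLE as an infinite-dimensional Markov process. Section \ref{s:clt} proves the diffusive limit, Section \ref{s:lower} its non-degeneracy, and Section \ref{s:sub} the subdiffusive limit. Section \ref{s:concl} concludes. Appendix \ref{app:odd} supplies an estimate used in Section \ref{s:clt}. Appendix \ref{app:ex} shows that the main theorem needs a hypothesis beyond ergodicity.

\medskip
\noindent{\bf Summary of the Main Results.}
\begin{itemize}
\item The principal result is Theorem \ref{main}. In periodic media, and in finite-range media with $d\ge2$, the component of $x_{Tt}$ in $\cH$ has size $\sigma_T$. After rescaling it converges to a fractional Brownian motion of Hurst index $\alpha/2$, with effective friction matrix $K$. The component in $\cH^\perp$ has size $\sqrt T$ and converges to an independent, non-degenerate Brownian motion.
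\item Theorem \ref{weak} shows that a generic perturbation of size $\nu$ of $g=I$ produces a diffusivity of exact order $\nu^2$.
\item Theorem \ref{clt} is the invariance principle on the diffusive scale. It holds in every stationary ergodic medium and requires no rate of decay of $\kappa$.
\item Proposition \ref{half} exhibits a one-dimensional medium in which the diffusivity vanishes for $\alpha<1/2$ and is positive for $\alpha>1/2$.
\end{itemize}

Several ingredients are borrowed. The use of infinitely many Ornstein--Uhlenbeck modes follows \cite{GHMN} and the proposal in \cite{LWL}. The resolvent method comes from \cite{KV,KLO}, the forward-backward martingale estimate from \cite{LZ}, and the splitting into even and odd functions of the velocity from \cite{PV}. Commutators are used as in the theory of hypoelliptic and hypocoercive operators \cite{Hor,Vil}. Appendix \ref{app:odd} uses a Bismut-type formula \cite{Bis,GW}. For equations driven by fractional noise, with no friction acting back, Brownian limits were found by Hairer and Li \cite{HL} and, along Lie brackets, by Hairer \cite{Hai}. The mechanism here is related to the latter. The main new arguments are those of Sections \ref{s:lower} and \ref{s:sub}.

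\section{Application to Isotropic and Gradient GLE Models}\label{s:appl}

In this section $\kappa(t)\sim t^{-\alpha}$ with $0<\alpha<1$, and $c_\alpha=2\sin(\pi\alpha)/(\pi\alpha)$. We begin with a scalar friction coefficient.

\begin{cor}\label{iso}
Let $q=d\ge2$ and $g=\beta I$ for a positive, non-constant scalar field $\beta$.
\begin{itemize}
\item[(i)] If $\beta$ has finite range, then $T^{-1/2}x_{Tt}$ converges to a non-degenerate Brownian motion.
\item[(ii)] The same holds in a periodic medium, unless $\beta$ is a function of a single linear coordinate.
\item[(iii)] If the medium is periodic and $\beta$ depends only on the first coordinate, then the first coordinate of $T^{-\alpha/2}x_{Tt}$ converges to a fractional Brownian motion with variance $c_\alpha t^\alpha/(\EE\beta)^2$. The other coordinates, divided by $\sqrt T$, converge to an independent non-degenerate Brownian motion.
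\end{itemize}
\end{cor}

\begin{proof}
Here $F_{ij}\cdot a=a_j\partial_i\beta-a_i\partial_j\beta$. So a vector $a\ne0$ lies in $\cC$ exactly when $\nabla\beta$ is everywhere parallel to $a$. A finite-range field that is constant along a fixed direction is deterministic. Hence $\cC=\{0\}$ in (i) and (ii). In (iii), $\cC=\cH=\RR\ee_1$ and $K=(\EE\beta)^2\ee_1\ee_1^*$. Apply Proposition \ref{media} and Theorem \ref{main}, noting that $c_\alpha=2/(\Gamma(1-\alpha)\Gamma(1+\alpha))$.
\end{proof}

At the other extreme are the curl-free couplings. They include all one-dimensional models and those derived from a Kac--Zwanzig bath \cite{Zw}.

\begin{cor}\label{grad}
Suppose that $F_{ij}=0$ for all $i,j$ and that $\bar g$ has rank $d$. Then, in any stationary ergodic medium, $T^{-\alpha/2}x_{Tt}$ converges to a fractional Brownian motion whose covariance at time $t$ is $c_\alpha t^\alpha(\bar g\bar g^*)^{-1}$.
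\end{cor}

\begin{proof}
We have $\cC=\RR^q$ and $\cH=\RR^d$, so Assumption \ref{A4} is vacuous and Theorem \ref{main} applies.
\end{proof}

Note that $\bar g$ is the plain spatial average of $g$, without the Gibbs weight. The limit does not depend on $V$ or $\gamma_0$. For constant $g$ this agrees with \cite{Goy09,Goy18}.

\section{Homogenization of Generalized Langevin Dynamics with Long Memory}\label{s:main}

Discarding an invariant null set, we may assume that $P_{\cC}F_{ij}$ vanishes identically. Define $G:\RR^d\to\cC$ by $\partial_iG=P_{\cC}g_i$ and $G(0)=0$. Then $P_{\cC}Y_t=G(x_t)$. The functions $G(R\,\cdot)/R$ are uniformly Lipschitz, and by the ergodic theorem their gradients converge weakly to their mean as $R\to\infty$. Therefore, almost surely,
\begin{equation}\label{sublin}
G(x)=P_{\cC}\bar g^*x+o(|x|),\qquad |x|\to\infty .
\end{equation}
The curl present near the origin is measured by
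\[
M_n=\sum_{i,j}\int_{|y|\le n}F_{ij}(y)F_{ij}(y)^*\,dy,\qquad \rho=\min\{n\ge1: M_n\ge I\text{ on }\cC^\perp\}.
\]
We regard $M_n$ as an operator on $\cC^\perp$. Its mean is positive definite there, so $\rho<\infty$ almost surely.

\begin{ass}\label{A4}
{\rm (i)} All moments of $\rho$ are finite. {\rm (ii)} The restriction of $G$ to $\cH^\perp$ is bounded by a deterministic constant.
\end{ass}

\begin{prop}\label{media}
Suppose that the medium is periodic, or that $d\ge2$ and $g$ has finite range. Then Assumption \ref{A4} holds, and $G(x)-P_{\cC}\bar g^*x$ is bounded on $\RR^d$ by a deterministic constant.
\end{prop}

\begin{proof}
The last claim implies (ii), because $P_{\cC}\bar g^*$ vanishes on $\cH^\perp$. In a periodic medium $\rho$ is bounded and $G(x)-P_{\cC}\bar g^*x$ is periodic.

Let $g$ have range $r_0$. For large $n$, $M_n$ dominates a sum of at least $cn$ bounded i.i.d.\ matrices with positive definite mean, coming from well-separated unit balls. By Hoeffding's inequality $\rho$ has exponential tails. Next, given $x$, choose $y\perp x$ with $|y|=r_0+1$. The variables $I_1=G(x)$ and $I_2=G(x+y)-G(y)$ are line integrals over segments at distance $r_0+1$. So they are independent, each with mean $P_{\cC}\bar g^*x$. Since $G$ is Lipschitz, $|I_1-I_2|\le C$. Conditioning on $I_1$ gives $|I_1-P_{\cC}\bar g^*x|\le C$.
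\end{proof}

\begin{thm}\label{clt}
Under Assumptions \ref{A1} and \ref{A2} there is a deterministic symmetric matrix $D\ge0$ such that $T^{-1/2}x_{Tt}\Rightarrow\mathcal B_t$, a Brownian motion with covariance $2Dt$, and $E[x_tx_t^*]/t\to2D$. If $\kappa$ is integrable, then $D$ is positive definite.
\end{thm}

\begin{thm}\label{main}
Suppose that Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold. Then
\[
\ker D=\cH ,
\]
and, as $T\to\infty$,
\[
\Big(\frac{x_{Tt}}{\sqrt T},\ \frac{P_{\cH}x_{Tt}}{\sigma_T}\Big)\Rightarrow(\mathcal B_t,\mathcal B^\alpha_t).
\]
Here $\mathcal B^\alpha$ is a fractional Brownian motion in $\cH$, independent of $\mathcal B$, with
\begin{equation}\label{fbm}
E\big[\mathcal B^\alpha_t(\mathcal B^\alpha_r)^*\big]=\frac{t^\alpha+r^\alpha-|t-r|^\alpha}{\Gamma(1+\alpha)}\,K^+ .
\end{equation}
For the media of Proposition \ref{media}, all moments at fixed times converge as well.
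\end{thm}

\begin{thm}\label{weak}
Let $q=d\ge2$ and let Assumption \ref{A3} hold. Fix $V$ and $\gamma_0$, and take $g=I+\nu\tilde g$, where the smooth field $\tilde g$ has $\cC=\{0\}$ and satisfies Assumption \ref{A4}(i). Then there are $c,C,\nu_0>0$ such that, for $0<\nu\le\nu_0$ and $t>0$,
\[
c\nu^2I\le D\le C\nu^2I,\qquad E|x_t|^2\le C(\sigma_t^2+\nu^2t).
\]
\end{thm}

The condition $\cC=\{0\}$ says that the curls of the columns of the coupling are linearly independent. For $d\ge 2$ it holds on a $C^1$-open and dense set of periodic couplings, which is what we mean by generic.

\section{GLEs in Infinite Dimensions}\label{s:lift}

\subsection{A Markovian Realization}

Let $\mathfrak h=L^2(\mu;\RR^q)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\mu$ for the pairing and norm defined by $\mu$. Let $z_0$ be a white noise (an isonormal Gaussian process) on $\mathfrak h$, realized through its coordinates in an orthonormal basis. Let $B$ be an independent cylindrical Wiener process on $\mathfrak h$. For scalar $k\in L^2(\mu)$, both $z_0(k)$ and $\langle k,B_t\rangle$ are vectors in $\RR^q$. Define
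\begin{equation}\label{zt}
z_t(k)=z_0(e^{-t\lambda}k)+\int_0^t\langle\sqrt{2\lambda}\,e^{-(t-r)\lambda}k,dB_r\rangle-\int_0^t\langle k,e^{-(t-r)\lambda}\rangle\,dY_r .
\end{equation}
For $k=1$ the first two terms form a continuous stationary Gaussian process with covariance $\kappa(|t-r|)I$, which we take as $\xi$. The second line of \eqref{gle} is then $g(x_t)Z_t\,dt$, where
\begin{equation}\label{Z}
Z_t=z_t(1)=\xi_t-\int_0^t\kappa(t-r)\,dY_r .
\end{equation}
Put $\eta_t=(\tau_{x_t}\omega,v_t,z_t)$ and let $\pi$ be the law of $\eta_0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $\|\cdot\|_p$ for $L^p$ norms. The operator $\cR$ reverses the sign of $v$.

Let $\cT$ be the class of functions of $\omega$, $v$ and finitely many $z(k_j)$, with bounded $k_j$, that are smooth along the orbits of $\tau$ and in the other variables, and each of whose derivatives is bounded by $C\exp(C|v|+C\sum_j|z(k_j)|)$ for some $C$. This class is dense in $L^2(\pi)$. On $\cT$ we use the spatial gradient $\nabla$, the velocity gradient $\nabla_v$, and the $\mathfrak h$-valued gradient $\nabla_z$. We also set
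\[
\cD_k\phi=\langle k,\nabla_z\phi\rangle\in\RR^q,\qquad \cD=\cD_1,\qquad X=\nabla-g\cD .
\]
The adjoints in $L^2(\pi)$ are
\[
\nabla^\dagger J=-\nabla\cdot J+\nabla V\cdot J,\qquad \nabla_v^\dagger J=-\nabla_v\cdot J+v\cdot J,\qquad \cD_k^\dagger\Theta=-\cD_k\cdot\Theta+z(k)\cdot\Theta .
\]
The conservative part of the dynamics is the antisymmetric operator
\[
A=v\cdot X+(gZ-\nabla V)\cdot\nabla_v=\nabla_v^\dagger X-X^\dagger\nabla_v .
\]
The dissipative part $S$ is the self-adjoint Ornstein--Uhlenbeck operator in $(v,z)$, for frozen $\omega$, with quadratic form
\[
\cE_0(\phi)=-(\phi,S\phi)=\int Q(\phi)\,d\pi,\qquad Q(\phi)=\nabla_v\phi\cdot\gamma_0\nabla_v\phi+\|\lambda^{1/2}\nabla_z\phi\|_\mu^2 .
\]
Thus $Sv=-\gamma_0v$ and $Sz(k)=-z(\lambda k)$. By Mehler's formula $e^{tS}$ preserves $\cT$, so $\cT$ is a core for $S$.

Fix $\lambda_0>0$ with $\mu([\lambda_0,\infty))>0$ and put $k_0=\one_{[\lambda_0,\infty)}/\mu([\lambda_0,\infty))$, so that $\langle k_0,1\rangle=1$. Direct computation gives
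\begin{equation}\label{comm}
[\cD_{k_0},A]=g^*\nabla_v,\qquad[\nabla_v,A]=X,\qquad[X_i,X_j]=-F_{ij}\cdot\cD,\qquad[X_i,\cD_k]=0 .
\end{equation}
The adjoints of the first two identities read
\begin{equation}\label{commadj}
\nabla_v^\dagger(g\Theta)=\cD_{k_0}^\dagger A\Theta-A\cD_{k_0}^\dagger\Theta,\qquad X^\dagger J=\nabla_v^\dagger AJ-A\nabla_v^\dagger J .
\end{equation}
In case (b) we write $g^+=g^*(gg^*)^{-1}$ for the right inverse of $g$.

\begin{lem}\label{markov}
The process $\eta$ is stationary and Markov. Its generator $L$ on $L^2(\pi)$ satisfies $L^\dagger=\cR L\cR$. On $\cT$ we have $L=S+A$ and $L^\dagger=S-A$. For $\phi\in\cT$, the martingale $\phi(\eta_t)-\int_0^tL\phi(\eta_r)dr$ is continuous, with bracket $2\int_0^tQ(\phi)(\eta_r)dr$.
\end{lem}

\begin{proof}
The coefficients of \eqref{gle} are locally Lipschitz and grow linearly in $v$, so there is a unique global strong solution. Uniqueness and the semigroup structure of \eqref{zt} give the Markov property.

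Replace $\lambda$ in \eqref{zt}, and in the definition of $\kappa$, by a positive function $\lambda_n$ taking finitely many values. The components of $z$ along the indicators of its level sets form, together with $(x,v)$, a non-explosive finite-dimensional diffusion. The remaining components form an independent reversible Ornstein--Uhlenbeck process. Consider the product of $e^{-V(x)}dx$ and the Gaussian measure. With respect to it, the generator of the diffusion is the sum of a symmetric part commuting with $\cR$ and an antisymmetric part anticommuting with $\cR$. So the diffusion satisfies detailed balance up to reversal of the velocity. Averaging over $\omega$ and using the stationarity of $\PP$ gives
\begin{equation}\label{db}
E[\phi(\eta_0)\psi(\eta_t)]=E[(\cR\psi)(\eta_0)(\cR\phi)(\eta_t)]
\end{equation}
for bounded $\phi,\psi\in\cT$.

Now let $\lambda_n\to\lambda$ pointwise with $\lambda_n\le1+\lambda$. The memory functions converge locally uniformly, and the noises converge in mean square on bounded intervals. By Gronwall's inequality and localization, $x_t$, $v_t$ and $z_t(k)$ converge in probability. Hence \eqref{db} holds for the original process. It gives stationarity and $L^\dagger=\cR L\cR$. The remaining claims follow from It\^o's formula, which applies because $\lambda k\in L^2(\mu)$ for bounded $k$.
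\end{proof}

\subsection{Bounds on Additive Functionals}

We abbreviate $\int_0^t\psi(\eta_r)\,dr$ to $\int_0^t\psi$.

\begin{lem}\label{fb}
For $\phi\in\cT$, $\psi\in L^2(\pi)$ and $p\ge2$,
\begin{align}
\Big\|\int_0^tS\phi\Big\|_p+\Big\|\int_0^tA\phi\Big\|_p&\le2\|\phi\|_p+C_p\sqrt t\,\|Q(\phi)^{1/2}\|_p,\label{fb1}\\
\Big\|\int_0^t\psi\Big\|_2^2&\le Ct\,\big(\psi,(t^{-1}-S)^{-1}\psi\big).\label{fb2}
\end{align}
\end{lem}

\begin{proof}
The time-reversed process has generator $S-A$ on $\cT$. The forward and backward martingales of $\phi$ over $[0,t]$ therefore add up to $-2\int_0^tS\phi$. The Burkholder--Davis--Gundy inequality bounds both, and $A=L-S$ then gives \eqref{fb1}. For $\psi=(t^{-1}-S)\phi$, \eqref{fb2} follows from \eqref{fb1}. Such $\psi$ are dense, since $\cT$ is a core.
\end{proof}

\begin{lem}\label{apriori}
Let $b$ be a smooth vector field, $J\in\cT^d$ and $p\ge2$. For all $t>0$,
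\begin{itemize}
\item[(i)] $\|\int_0^tb\cdot v\|_p\le C\sqrt t$, and in particular $\|x_t\|_p\le C\sqrt t$;
\item[(ii)] $\|Y_t\|_p\le C_p\sigma_t$;
\item[(iii)] $\|\int_0^tX^\dagger J\|_2\le C\sqrt t$.
\end{itemize}
\end{lem}

\begin{proof}
For $t\le1$, (i) and (iii) follow from stationarity, so in these two parts let $t\ge1$.

(i) In case (a), $b\cdot v=-S(v\cdot\gamma_0^{-1}b)$. In case (b), take $\Theta=g^+b$ in \eqref{commadj}. Since $A\Theta$ does not depend on $z$,
\[
b\cdot v=-S\big(z(k_0/\lambda)\cdot A\Theta\big)-A\big(z(k_0)\cdot\Theta\big).
\]
In both cases \eqref{fb1} applies.

(ii) Let $s=1/t$ and $k=(s+\lambda)^{-1}/\hat\kappa(s)$. Then $\langle k,1\rangle=1$, so $Az(k)=-g^*v$. Also $\|k\|_\mu^2+t\|\lambda^{1/2}k\|_\mu^2=\sigma_t^2$. Apply \eqref{fb1} to $z(k)$.

(iii) We have $|(\cD_{k_0}^\dagger\Theta,\phi)|\le C\|\Theta\|\,\cE_0(\phi)^{1/2}$. By \eqref{fb2}, the time integral of $\cD_{k_0}^\dagger\Theta$ is thus $O(\sqrt t)$ in $L^2$ for every $\Theta\in\cT^q$. The same holds for $\nabla_v^\dagger J$: by the same argument in case (a), and by \eqref{commadj} with $\Theta=g^+J$ in case (b). The second identity in \eqref{commadj} finishes the proof.
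\end{proof}

\section{Diffusive Limit of Generalized Langevin Dynamics}\label{s:clt}

For $u,u'$ in the domain of $L$, put $\cE(u,u')=-\frac12[(Lu,u')+(u,Lu')]$ and $\cE(u)=\cE(u,u)\ge0$. If $\phi\in\cT$, then $\cE(u,\phi)=-(u,S\phi)$, and so $|(u,S\phi)|\le\cE(u)^{1/2}\cE_0(\phi)^{1/2}$. Since $\cT$ is a core for $S$, it follows that $u$ lies in the domain of $\cE_0$ and
\begin{equation}\label{EE0}
\cE_0(u)\le\cE(u).
\end{equation}

Fix $\ell\in\RR^d$, and let $f=\ell\cdot v$ and $u_s=(s-L)^{-1}f$ for $0<s\le1$. By Lemma \ref{apriori}(i),
\begin{equation}\label{delta}
\delta_s^2:=(f,u_s)=s\|u_s\|^2+\cE(u_s)=\frac{s^2}2\int_0^\infty e^{-st}E(\ell\cdot x_t)^2\,dt\le C .
\end{equation}
Testing the resolvent equation gives $(f,\phi)=s(u_s,\phi)+\cE(u_s,\phi)+(u_s,A\phi)$. With \eqref{EE0} we obtain
\begin{equation}\label{basic}
|(u_s,A\phi)-(f,\phi)|\le\delta_s\big(\|\phi\|^2+\cE_0(\phi)\big)^{1/2},\qquad\|\cD_ku_s\|\le\delta_s\|\lambda^{-1/2}k\|_\mu .
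\end{equation}
Since $\|\lambda^{-1/2}\|_\mu^2=\int_0^\infty\kappa$, the second bound says nothing about $\cD u_s$ when the memory is long. This is the source of the difficulty in Section \ref{s:lower}.

We treat $u_s$ as a linear functional on $\cT$ and apply operators to it by duality. For $N\ge2$ let $\|\phi\|_{(N)}$ be the sum of the $L^N(\pi)$ norms of all derivatives of $\phi$ of order at most $N$ in $\nabla,\nabla_v,\nabla_z$. The $z$-derivatives are measured in Hilbert tensor powers of $\mathfrak h_1=L^2((1+\lambda)\mu;\RR^q)$. For a family of functionals we write
\[
\Phi_s=O(\delta_s)\qquad\text{if}\qquad|\Phi_s(\phi)|\le C\delta_s\|\phi\|_{(N)}\ \text{ for all }\phi\in\cT,
\]
with $C$ and $N$ independent of $s$ and $\ell$.

\begin{lem}\label{dist}
Let $\chi_\epsilon=\one_{(0,\epsilon]}$ and $X^\epsilon=\nabla-g\cD_{\chi_\epsilon}$. Then, uniformly in $0<\epsilon\le1$,
\[
Xu_s+\ell=O(\delta_s),\qquad F_{ij}\cdot\cD u_s=O(\delta_s),\qquad\epsilon^{1/2}X_i^\epsilon\cD u_s=O(\delta_s).
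\]
\end{lem}

\begin{proof}
By H\"older's inequality, the adjoints of $A$, $X$, $\nabla_v$, $\cD$, $\cD_{k_0}$ and of multiplication by a smooth field are bounded from $\|\cdot\|_{(2N)}$ to $\|\cdot\|_{(N)}$. So these operators preserve the class $O(\delta_s)$. Write $u=u_s$. By \eqref{basic}, $Au+f$ and $\cD_{k_0}u$ are $O(\delta_s)$. So is $\nabla_vu$: in case (a) by \eqref{EE0}, and in case (b) because \eqref{comm} gives
\[
g^*\nabla_vu=\cD_{k_0}(Au+f)-A\cD_{k_0}u .
\]
The claims now follow, in turn, from
\begin{align*}
Xu+\ell&=\nabla_v(Au+f)-A\nabla_vu,\\
F_{ij}\cdot\cD u&=X_j(X_iu+\ell_i)-X_i(X_ju+\ell_j),\\
X_i^\epsilon\cD u&=\cD(X_iu+\ell_i)+\cD\,(g_i\cdot\cD_{1-\chi_\epsilon}u),
\end{align*}
together with $\|\lambda^{-1/2}(1-\chi_\epsilon)\|_\mu^2\le\kappa(0)/\epsilon$.
\end{proof}

The same computation shows that $\eta$ is ergodic. Indeed, if $Lu=0$, then $\cE_0(u)=0$, so $u$ does not depend on $z$ and $Au=0$. The identities above, with $f=0$, give $\nabla_vu=0$ and then $\nabla u=Xu=0$. Hence $u$ is constant, by ergodicity of the medium.

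Let $u^e=\frac12(u+\cR u)$ and $u^o=\frac12(u-\cR u)$. The next lemma is proved in Appendix \ref{app:odd}.

\begin{lem}\label{odd}
$\sup_{0<r\le1}s\,|(u_r^o,u_s^o)|\to0$ as $s\to0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{clt}]
The resolvent equations give $\delta_r^2+\delta_s^2=(r+s)(u_r,u_s)+2\cE(u_r,u_s)$. Since $\cR f=-f$, we have $(r-L^\dagger)^{-1}f=-\cR u_r$. The resolvent identity then gives $\delta_r^2-\delta_s^2=(r-s)(\cR u_r,u_s)$. Adding,
\begin{equation}\label{pv}
\delta_r^2=\cE(u_r,u_s)+r(u_r^e,u_s^e)+s(u_r^o,u_s^o).
\end{equation}
The family $u_s$ is bounded in the Hilbert space defined by $\cE$. Let $(u_0,\Delta)$ and $(u_0',\Delta')$ be any two weak limit points of $(u_s,\delta_s^2)$ as $s\to0$. In \eqref{pv}, let $r\to0$ along the first sequence, using $r\|u_r\|\le C\sqrt r$. Then let $s\to0$ along the second, using Lemma \ref{odd}. The result is $\Delta=\cE(u_0,u_0')$. This holds for every ordered pair of limit points, so
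\[
\cE(u_0)=\Delta=\cE(u_0,u_0')=\Delta'=\cE(u_0').
\]
Hence the limit point is unique and $\delta_s^2\to\cE(u_0)$. By \eqref{delta} and weak lower semicontinuity, $\cE(u_s-u_0)\to0$ and $s\|u_s\|^2\to0$.

The martingale $\mathcal M^s$ associated with $u_s$ satisfies
\[
\ell\cdot x_t=\mathcal M_t^s+u_s(\eta_0)-u_s(\eta_t)+s\int_0^tu_s,\qquad E(\mathcal M_t^s-\mathcal M_t^r)^2=2t\,\cE(u_s-u_r).
\]
So $\mathcal M^s$ converges in $L^2$ to a martingale $\ell\cdot\mathcal M$, which is linear in $\ell$. Taking $s=1/t$ gives
\begin{equation}\label{mart}
\|x_t-\mathcal M_t\|_2=o(\sqrt t).
\end{equation}
The martingale $\mathcal M$ is an additive functional of $\eta$. It is continuous, being a martingale in the filtration generated by $\eta_0$, $W$ and $B$. By the ergodic theorem its bracket, divided by $t$, converges in $L^1$ to $2D$, where
\begin{equation}\label{D}
\ell\cdot D\ell=\lim_{s\to0}\delta_s^2 .
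\end{equation}
The martingale central limit theorem and \eqref{mart} give convergence of the finite-dimensional distributions. Lemma \ref{apriori}(i) gives tightness and convergence of moments.

If $\kappa$ is integrable, then $\cD u_s=O(\delta_s)$ by \eqref{basic}, so $\nabla u_s+\ell=O(\delta_s)$. Testing against $e^V$ removes the gradient and leaves $|\ell|\le C\delta_s$. Thus $D>0$.
\end{proof}

\section{Non-Degeneracy of the Effective Diffusion Matrix}\label{s:lower}

\begin{prop}\label{lower}
Under Assumptions \ref{A3} and \ref{A4} there is a constant $C$ such that $|P_{\cH^\perp}\ell|^2\le C\,\ell\cdot D\ell$ for all $\ell\in\RR^d$.
\end{prop}

The idea is as follows. Suppose that $\delta_s$ is small. Then $\nabla u_s-g\cD u_s$ is close to $-\ell$. Since $\nabla u_s$ has mean zero, $\cD u_s$ cannot be small. But by Lemma \ref{dist}, $\cD u_s$ is small along the curl, and nearly constant along the flow of $X$. So we transport it to places where the curl is present. Following $X$ over a distance $n$ shifts the bath by an amount of order $n$, at a Gaussian cost $e^{cn^2}$. We therefore follow $X^\epsilon$, which shifts only the slowest modes, and the cost becomes polynomial in $n$.

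\begin{proof}
Let $b$ be a smooth field and $y\in\RR^d$. Let $h=\sum_jk_jh_j(\omega)$ be a finite sum, with bounded $k_j$ and smooth $\RR^q$-valued fields $h_j$. For $\Phi\in\cT$ define
\[
[\Phi;b,y,h]=\EE\int b(\omega)\,\Phi\big(\tau_y\omega,v,z+h(\omega)\big),
\]
where the integral is over the Gaussian variables $(v,z)$. If $b$ and $\Phi$ are vectors, we take their dot product. By stationarity and the Cameron--Martin formula,
\begin{equation}\label{test}
[\Phi;b,y,h]=(\Phi,\phi),\qquad\phi=e^V\cdot\Big(b\,e^{z(h)-\|h\|_\mu^2/2}\Big)\circ\tau_{-y}\in\cT,
\end{equation}
where $z(h)=\sum_jh_j\cdot z(k_j)$. Formula \eqref{test} extends the bracket to all functionals $\Phi$. The identities below are derived for $u\in\cT$. Each of their terms is continuous in $u\in L^2(\pi)$, so they hold for $u=u_s$.

\emph{Step 1: removing the curl-free part.} Fix a unit vector $\ee\in\cH^\perp$ and $R\ge1$, and define the field
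\begin{equation}\label{UR}
U_R=\frac1R\int_0^RG(r\ee)\,dr .
\end{equation}
Since $G(r\ee,\tau_x\omega)=G(x+r\ee,\omega)-G(x,\omega)$, we have
\begin{equation}\label{dUR}
\partial_iU_R=\frac1R\int_0^RP_{\cC}\big(g_i(r\ee)-g_i(0)\big)dr,\qquad\ee\cdot\nabla U_R=\frac{G(R\ee)}R-P_{\cC}g^*\ee .
\end{equation}
By Assumption \ref{A4}(ii), $U_R$ is a smooth field with bounds independent of $R$. Let $h_0=U_R$, regarded as a constant function of $\lambda$. The spatial derivative of $u(\omega,v,z+h_0(\omega))$ has $\PP$-mean zero, that is,
\[
0=[\ee\cdot\nabla u;1,0,h_0]+[\cD u;\ee\cdot\nabla U_R,0,h_0].
\]
Substitute $\nabla=X+g\cD$ and put $b_0=P_{\cC^\perp}g^*\ee$. This gives
\begin{equation}\label{step1}
\ee\cdot\ell=[\ee\cdot(Xu+\ell);1,0,h_0]+[\cD u;b_0,0,h_0]+[\cD u;G(R\ee)/R,0,h_0].
\end{equation}
The first term is at most $C\delta_s$, by Lemma \ref{dist}. Moving $\cD$ onto the test function shows that
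\begin{equation}\label{crude}
|[\cD u;b,0,h_0]|\le C\|u\|\,\|b\|,
\end{equation}
so the third term is at most $C\|u_s\|/R$. If $\cC=\RR^q$, the second term vanishes. Otherwise we estimate it as follows.

\emph{Step 2: expressing $b_0$ through the curl.} Let $\vartheta$ be smooth and non-decreasing, with $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. With $M_0=0$, set
\[
\varpi_n=\vartheta(\det M_n)-\vartheta(\det M_{n-1}),\qquad b_n=\varpi_nM_n^{-1}b_0,\qquad n\ge1 .
\]
The $\varpi_n$ are non-negative and sum to one. The function $\varpi_n$ vanishes where $\det M_n\le\frac12$, and it vanishes with all its derivatives where $\rho<n$. Each derivative of $M_n$ is $O(n^d)$. By Cramer's rule, $b_n$ is therefore a smooth field with
\begin{equation}\label{bn}
|\nabla^mb_n|\le C_mn^{C_m}\one_{\{\rho\ge n\}},\qquad m\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{decomp}
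b_0=\sum_nM_nb_n=\sum_n\sum_{i,j}\int_{|y|\le n}F_{ij}(y)\,\big(F_{ij}(y)\cdot b_n\big)\,dy .
\end{equation}
The series converges in $L^2(\PP)$. By \eqref{crude} it may be inserted term by term into \eqref{step1}.

\emph{Step 3: transport.} Fix $n,i,j$ and $|y|\le n$. Let $b'=F_{ij}(y)\cdot b_n$ and $b''=b'F_{ij}(y)$. By Assumption \ref{A3},
\begin{equation}\label{slow}
\mu((0,\epsilon])\le2\epsilon\hat\kappa(\epsilon)\le C_{\alpha'}\epsilon^{\alpha'}\qquad(0<\alpha'<\alpha,\ \epsilon\le1).
\end{equation}
Choose $\epsilon=n^{-4/\alpha}$, so that $\mu((0,\epsilon])\le Cn^{-2}$. For $0\le r\le1$ put
\[
h_r=h_0-\chi_\epsilon\int_0^rg^*(r'y)\,y\,dr' .
\]
By the choice of $\epsilon$, the field $h_r$ and each of its spatial derivatives are bounded in $\mathfrak h_1$, uniformly in $n,y,r,R$ and $\omega$. The chain rule gives
\[
\frac d{dr}[\Phi;b'',ry,h_r]=[(y\cdot X^\epsilon)\Phi;b'',ry,h_r].
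\]
Take $\Phi=\cD u$ and integrate over $r$:
\begin{equation}\label{transport}
[\cD u;b'',0,h_0]=[F_{ij}\cdot\cD u;b',y,h_1]-\int_0^1[(y\cdot X^\epsilon)\cD u;b'',ry,h_r]\,dr .
\end{equation}
By \eqref{bn} and the bounds on $h_r$, the test functions \eqref{test} on the right satisfy
\[
\|\phi\|_{(N)}\le C_Nn^{C_N}\PP(\rho\ge n)^{1/N}.
\]
Lemma \ref{dist} applies to both functionals, and $|y|\epsilon^{-1/2}\le n^{1+2/\alpha}$. So \eqref{transport} is at most $C\delta_sn^C\PP(\rho\ge n)^{1/N}$ in absolute value, for some fixed $C$ and $N$.

\emph{Step 4: conclusion.} Integrate over $y$ and sum over $n,i,j$ in \eqref{decomp}. The sum converges by Assumption \ref{A4}(i). Thus \eqref{step1} gives $|\ee\cdot\ell|\le C\delta_s+C\|u_s\|/R$. Let $R\to\infty$, then $s\to0$, and use \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
The constants in Lemmas \ref{apriori} and \ref{dist} depend on $g$ only through bounds on finitely many of its derivatives and, in case (b), a lower bound on $gg^*$. They are therefore uniform for small $\nu$. Since $x_t=Y_t-\nu\int_0^t\tilde g^*v$, Lemma \ref{apriori} gives $E|x_t|^2\le C(\sigma_t^2+\nu^2t)$, and so $D\le C\nu^2I$.

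For the lower bound, repeat the preceding proof, in which now $G=0$ and $\cH=\{0\}$. Define $M_n$, $\rho$, $b'$ and $b''$ using the curl $\tilde F_{ij}=F_{ij}/\nu$ of $\tilde g$. The only change is a factor $1/\nu$ in front of the first term on the right of \eqref{transport}. Hence $|\ell|^2\le C\nu^{-2}\,\ell\cdot D\ell$.
\end{proof}

\section{Subdiffusive Limit of Generalized Langevin Dynamics}\label{s:sub}

Assumption \ref{A3} is in force in this section. The time integral of $\xi$ has size $(t\hat\kappa(1/t))^{1/2}$. We first show that, in the relevant directions, the friction cancels the noise in \eqref{Z} to leading order.

\begin{lem}\label{balance}
If $a\in\cC^\perp+\bar g^*\RR^d$, then $\|\int_0^ta\cdot Z\|_2^2=o\big(t\hat\kappa(1/t)\big)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the set of $b\in L^2(\PP_V;\RR^q)$ with $\|\int_0^tb\cdot Z\|_2^2=o(t\hat\kappa(1/t))$. We have $(s-S)^{-1}(b\cdot Z)=b\cdot z((s+\lambda)^{-1})$. So \eqref{fb2} gives $\|\int_0^tb\cdot Z\|_2^2\le Ct\hat\kappa(1/t)\|b\|^2$ for every $b$, and $\mathcal Z$ is a closed subspace.

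Let $J$ be a smooth vector field and $a\in\RR^q$. Then
\[
(\nabla^\dagger J)\,a\cdot Z=X^\dagger(J\,a\cdot Z)+\psi,\qquad\psi=(g^*J\cdot Z)(a\cdot Z)-\kappa(0)\,g^*J\cdot a .
\]
The first term on the right is negligible, by Lemma \ref{apriori}(iii). By Wick's formula, $(\psi,e^{tS}\psi)\le C\kappa(t)^2$. Since $\kappa(t)\to0$ and $\hat\kappa(s)\to\infty$, this implies $(\psi,(s-S)^{-1}\psi)=o(\hat\kappa(s))$. So $\psi$ is negligible too, and $a\nabla^\dagger J\in\mathcal Z$. By ergodicity, the functions $\nabla^\dagger J$ are dense among those of $\PP_V$-mean zero. Hence $\mathcal Z$ contains every $b$ of $\PP_V$-mean zero. It therefore contains the $\PP_V$-mean of each of its elements.

Now let $J_0$ be a smooth field with $\nabla\cdot J_0=0$, and let $J=e^VJ_0$. Then $\nabla^\dagger J=0$ and $X^\dagger J=-g^*J\cdot Z$. By Lemma \ref{apriori}(iii), $g^*J\in\mathcal Z$, and so its mean $\EE[g^*J_0]$ lies in $\mathcal Z$. Constant fields $J_0$ give the vectors in $\bar g^*\RR^d$. The fields $J_0=\partial_j\varphi\,\ee_i-\partial_i\varphi\,\ee_j$, with $\varphi$ a smooth scalar field, give the vectors $\EE[\varphi F_{ij}]$. These span $\cC^\perp$.
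\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda=K^+\bar gP_{\cC}$, so that $\Lambda\Lambda^*=K^+$ and $\Lambda\bar g^*=P_{\cH}$. Put $Y^T_t=\Lambda Y_{Tt}/\sigma_T$.

\emph{Tightness.} We have $\|Y_t\|_p\le C_p\min(t,\sigma_t)$, and $\sigma$ is regularly varying with index $\alpha/2$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $\sigma_{Tt}/\sigma_T\le Ct^{\alpha/4}$ for $1/T\le t\le1$. It follows that $\|Y^T_t\|_p\le C_pt^{\alpha/4}$ for $t\le1\le T$. The increments are stationary, so $Y^T$ is tight by Kolmogorov's criterion, and $\|Y^T_t\|_p\le C_p(1+t)$ for all $t$. In particular, the limit points of $Y^T$ are determined by the limits of its Laplace transforms in time, which we denote by a hat.

\emph{Identification.} By \eqref{Z}, $\hat Z(s)=\hat\xi(s)-s\hat\kappa(s)\hat Y(s)$. The rows of $\Lambda$ lie in $P_{\cC}\bar g^*\RR^d\subset\cC^\perp+\bar g^*\RR^d$. Lemma \ref{balance} and the inequality $\hat\kappa(1/t)\le(1+st)\hat\kappa(s)$ give
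\[
\|\Lambda\hat Z(s)\|_2\le s\int_0^\infty e^{-st}\Big\|\int_0^t\Lambda Z\Big\|_2dt=o\big((\hat\kappa(s)/s)^{1/2}\big),\qquad s\to0 .
\]
Hence, for fixed $s>0$ and $T\to\infty$,
\begin{equation}\label{lap}
\widehat{Y^T}(s)=\frac{\Lambda\hat\xi(s/T)}{s\,\hat\kappa(s/T)\,\sigma_T}+o(1)\quad\text{in }L^2 .
\end{equation}
The main terms are jointly Gaussian, and $E[\hat\xi(s)\hat\xi(s')^*]=(\hat\kappa(s)+\hat\kappa(s'))(s+s')^{-1}I$. By regular variation their covariance converges to
\[
\frac{s^{1-\alpha}+s'^{\,1-\alpha}}{ss'(s+s')}\,K^+ .
\]
This is the double Laplace transform of \eqref{fbm}. Thus $Y^T\Rightarrow\mathcal B^\alpha$.

\emph{Independence.} By \eqref{zt}, the main term in \eqref{lap} is the sum of an $\eta_0$-measurable Gaussian vector and the Wiener integral
\[
\frac{\Lambda}{\sqrt T}\int_0^\infty e^{-sr/T}\langle k^T,dB_r\rangle,\qquad k^T=\frac{\hat\kappa(1/T)^{1/2}}{s\,\hat\kappa(s/T)}\,\frac{\sqrt{2\lambda}}{s/T+\lambda}.
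\]
The functions $k^T$ are bounded in $L^2(\mu)$ and tend to zero pointwise, hence weakly. Let $\Psi_r\in\mathfrak h$ be the integrand against $dB_r$ in the It\^o representation of a component of the martingale $\mathcal M$ from \eqref{mart}. By stationarity, $E\int_m^{m+1}|\langle k^T,\Psi_r\rangle|\,dr$ does not depend on $m$. By dominated convergence it tends to zero. So the cross-brackets of $T^{-1/2}\mathcal M_{Tt}$ with the Wiener integrals tend to zero in $L^1$. The brackets of the Wiener integrals are deterministic and bounded. Apply the martingale central limit theorem conditionally on $\eta_0$. It shows that the rescaled martingale is asymptotically independent of $\eta_0$ and the Wiener integrals taken together. Therefore $(T^{-1/2}x_{Tt},Y^T_t)\Rightarrow(\mathcal B_t,\mathcal B^\alpha_t)$, with independent components.

\emph{Return to the position.} We have $\Lambda Y_t=\Lambda G(x_t)$. Assumption \ref{A4}(ii), applied in translated environments, gives $|G(x)-G(P_{\cH}x)|\le C$. By \eqref{sublin}, for each $\epsilon>0$ there is then a finite $C_\epsilon(\omega)$ such that
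\[
|\Lambda Y_t-P_{\cH}x_t|\le\epsilon|P_{\cH}x_t|+C_\epsilon(\omega)\qquad\text{for all }t .
\]
Since $Y^T$ is tight and $\sigma_T\to\infty$, the difference $Y^T_t-P_{\cH}x_{Tt}/\sigma_T$ tends to zero locally uniformly, in probability. This proves the joint limit.

As $\sigma_T=o(\sqrt T)$, it follows that $\cH\subset\ker D$. Proposition \ref{lower} gives the reverse inclusion. Finally, for the media of Proposition \ref{media}, $\Lambda Y_t-P_{\cH}x_t$ is bounded, so the moments converge by Lemma \ref{apriori}.
\end{proof}

\section{Conclusions and Final Remarks}\label{s:concl}

We have identified the large-scale limit of GLEs with long memory and state-dependent coefficients. Three points follow for the use of these models.
\begin{itemize}
\item[(i)] The tail of the memory function does not determine the diffusion exponent. In dimension $d\ge2$, subdiffusion requires a gradient condition on the coupling, and this condition fails generically.
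\item[(ii)] Where subdiffusion survives, the effective friction $K=\bar gP_{\cC}\bar g^*$ is explicit. No cell problem has to be solved.
\item[(iii)] A coupling that is fitted to data without a gradient constraint will typically give normal diffusion at long times. For $\kappa(t)\sim t^{-\alpha}$, $\alpha<1$, and a perturbation of size $\nu$, the two terms in Theorem \ref{weak} balance at times of order $\nu^{-2/(1-\alpha)}$.
\end{itemize}

Our limits are proved under the equilibrium law, averaged over the medium. We have not treated convergence for almost every medium, memory functions that are singular at $t=0$, or equations without the fluctuation-dissipation relation. The scaling limit of the example in Appendix \ref{app:ex} for $\alpha\le1/2$ is also left open.

\appendix

\section{Proof of Lemma \ref{odd}}\label{app:odd}

In case (a), the Gaussian Poincar\'e inequality in $v$ gives $\|u_r^o\|^2\le C\cE_0(u_r)\le C$, and the lemma follows. From now on we consider case (b). Put
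\[
\|\psi\|_*=\|\psi\|+\|\nabla\psi\|+\|\cD\psi\|+\cE_0(\psi)^{1/2},
\]
with derivatives understood weakly. We have $(u_r^o,u_s^o)=(u_r,u_s^o)$ and $\|u_s^o\|_*\le\|u_s\|_*$. So it suffices to prove the following two statements:
\begin{align}
&|(u_r,\psi)|\le C\|\psi\|_*\quad\text{for all }\psi\text{ odd in }v\text{ and all }r\le1,\label{o1}\\
&s\|u_s\|_*\to0\quad\text{as }s\to0.\label{o2}
\end{align}

\begin{proof}[Proof of \eqref{o1}]
By the Wiener chaos expansion in $(v,z)$ and mollification in $\omega$, we may assume that $\psi\in\cT$ is a polynomial in $(v,z)$ with smooth fields as coefficients. Let $\Pi$ be the conditional expectation that integrates out $z(k_0)$. The Gaussian Poincar\'e inequality and \eqref{basic} give $\|u_r-\Pi u_r\|\le C$. Let $N_v=\nabla_v^\dagger\nabla_v$, which is invertible on odd functions, and set
\[
\Theta=g^+\nabla_vN_v^{-1}\Pi\psi,\qquad\phi=\cD_{k_0}^\dagger\Theta=z(k_0)\cdot\Theta .
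\]
Then $\nabla_v^\dagger(g\Theta)=\Pi\psi$. Since $\Pi\cD_{k_0}^\dagger=0$, \eqref{commadj} shows that $\Pi(\psi+A\phi)=0$. Using \eqref{basic},
\[
|(u_r,\psi)|\le|(u_r-\Pi u_r,\psi+A\phi)|+|(u_r,A\phi)|\le C\big(\|\psi\|+\|A\phi\|+\|\phi\|+\cE_0(\phi)^{1/2}\big).
\]
Recall that $A\phi=v\cdot X\phi+(gZ-\nabla V)\cdot\nabla_v\phi$. The right side is at most $C\|\psi\|_*$, by the following four facts.
\begin{itemize}
\item $\|\Pi\psi\|_*\le C\|\psi\|_*$. Indeed, $\nabla_z\Pi\psi$ is $\Pi\nabla_z\psi$ with its component along $k_0$ removed, and that component is controlled by $\cE_0(\psi)^{1/2}$.
\item The operators $\nabla_vN_v^{-1}$, $v\otimes\nabla_vN_v^{-1}$ and $\nabla_v^2N_v^{-1}$ are bounded on odd functions in $L^2$, as one sees in the Hermite basis. They commute with $\nabla$ and $\nabla_z$.
\item Multiplication by $z(k_0)$ is bounded on the range of $\Pi$.
\item $\|\,|Z|\,\varphi\|\le C(\|\varphi\|+\|\cD\varphi\|)$ for $\varphi\in\cT$, by Gaussian integration by parts. We apply this to $\varphi=\nabla_v\phi$.\qedhere
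\end{itemize}
\end{proof}

\begin{proof}[Proof of \eqref{o2}]
By \eqref{delta}, $s\|u_s\|+s\cE_0(u_s)^{1/2}\to0$. Let $m_t=E[\ell\cdot x_t\mid\eta_0]$. Then $su_s=s^2\int_0^\infty e^{-st}m_t\,dt$. So it is enough to show that $\|\nabla m_t\|+\|\cD m_t\|$ is locally bounded in $t$ and is $o(t)$ as $t\to\infty$.

Since $\gamma_0=0$, equation \eqref{gle} can be solved pathwise. Its solution is a $C^1$ function of the starting point and of the continuous path $\xi$. The derivative $p$ in the direction $(\ee,\theta)$ solves
\begin{equation}\label{lin}
\ddot p=\mathsf B_tp+g(x_t)\big(\theta-\kappa\star\mathsf Yp\big),\qquad p_0=\ee,\quad\dot p_0=0 .
\end{equation}
Here $\star$ is convolution on $[0,t]$, and
\[
\mathsf B_tp=-\nabla^2V(x_t)p+(p\cdot\nabla g)(x_t)Z_t,\qquad(\mathsf Yp)_t=g^*(x_t)\dot p_t+(p_t\cdot\nabla g^*)(x_t)v_t .
\]
On a bounded time interval, $v$ and $Z$ are bounded by $C(1+|v_0|+\sup|\xi|)$. By Gronwall's inequality, the solution operator of \eqref{lin} is bounded by the exponential of such a quantity, and so has all moments. This justifies the differentiations below.

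Translating $\omega$ by $\ee$ moves the starting point. Shifting $z_0$ by the constant function $a$ adds $\kappa a$ to $\xi$. So, if $p$ solves \eqref{lin} with data $(\ee,\kappa a)$, then
\begin{equation}\label{dm}
(\ee\cdot\nabla+a\cdot\cD)m_t=E[\ell\cdot(p_t-\ee)\mid\eta_0].
\end{equation}
This gives local boundedness.

Let $\zeta$ be smooth, with $\zeta=1$ near $0$ and $\zeta=0$ on $[1,\infty)$. Substitution shows that $\zeta p$ solves \eqref{lin} with data $(\ee,\kappa a+\theta)$, where
\[
\theta=(\zeta-1)\kappa a-\zeta\,(\kappa\star\mathsf Yp)+\kappa\star\mathsf Y(\zeta p)+g^+(x)\big(2\dot\zeta\dot p+\ddot\zeta p\big).
\]
By linearity, the solution with data $(0,\theta)$ equals $-p_t$ for $t\ge1$. The process $\theta$ is adapted and $C^1$, with $\theta_0=0$. For $t\ge1$ it equals $-\kappa(t)a+\int_0^1\kappa(t-r)\mathsf Y(\zeta p)_r\,dr$. Hence
\[
|\theta_t|+|\dot\theta_t|\le\Xi\,(\kappa+|\dot\kappa|)\big((t-1)_+\big)
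\]
for a random variable $\Xi$ with all moments finite.

Define the adapted $\mathfrak h$-valued process $w_t=(2\lambda)^{-1/2}k_0\,(\dot\theta_t+\lambda\theta_t)$. By \eqref{zt}, shifting $dB_t$ by $w_t\,dt$ adds exactly $\theta$ to $\xi$. So the Malliavin derivative of $x_t$ in the direction $w$ is $-p_t$ for $t\ge1$. The adjoint of this derivative, on adapted processes, is the It\^o integral \cite[Section 1.3]{Nua}. Therefore
\[
E[\ell\cdot p_t\mid\eta_0]=-E\Big[\ell\cdot x_t\int_0^t\langle w_r,dB_r\rangle\Bigm|\eta_0\Big],\qquad t\ge1 .
\]
Both $\kappa$ and $\dot\kappa$ tend to zero, so the stochastic integral is $o(\sqrt t)$ in $L^4$. By Lemma \ref{apriori}(i), $\|x_t\|_4\le C\sqrt t$. Thus \eqref{dm} is $o(t)$ in $L^2$.
\end{proof}

\section{A One-Dimensional Example with a Transition at $\alpha=1/2$}\label{app:ex}

Let $d=q=1$, $V=0$, $\gamma_0=1$ and $g(x)=\sum_{n\in\mathbb Z}\varsigma_n\varphi(x-n-\upsilon)$. Here the $\varsigma_n$ are independent symmetric signs, $\upsilon$ is independent of them and uniform on $[0,1]$, and $\varphi\in C_c^\infty((0,1))$ has integral one. Then $\cC=\RR$ and $\cH=\{0\}$. The function $G$ is an interpolated random walk, so Assumption \ref{A4}(ii) fails.

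\begin{prop}\label{half}
In this medium, under Assumption \ref{A3}, $D=0$ if $\alpha<1/2$ and $D>0$ if $\alpha>1/2$.
\end{prop}

\begin{proof}
Let $\alpha<1/2$. We have $G(x_t)=Y_t$. The tightness argument of Section \ref{s:sub} shows that $\sup_{t\le T}|Y_t|$ is $O(\sigma_T)=o(T^{1/4})$ in probability. By the central limit theorem, $|G(\pm\epsilon\sqrt T)|$ is of order $T^{1/4}$ in probability for each $\epsilon>0$. So the probability that the particle reaches $\pm\epsilon\sqrt T$ by time $T$ tends to zero, and $D=0$.

Let $\alpha>1/2$ and $I_n=(4^{-n-1},4^{-n}]$. By \eqref{slow}, $\sum_{n\ge0}2^n\mu(I_n)<\infty$. We repeat Step 1 of the proof of Proposition \ref{lower}, with $\ee=\ell=1$ and the shift
\[
h=\sum_{n=n_0}^{n_1}\one_{I_n}U_{2^n},
\]
where $U_R$ is given by \eqref{UR}. With $\phi=e^{z(h)-\|h\|_\mu^2/2}$, this gives
\begin{equation}\label{exid}
1=(Xu_s+1,\phi)+\big(\langle\nabla_zu_s,\,g+\nabla h\rangle,\phi\big).
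\end{equation}
By \eqref{dUR},
\[
g+\nabla h=k+g\chi_{4^{-n_1-1}},\qquad k=g\one_{\{\lambda>4^{-n_0}\}}+\sum_{n=n_0}^{n_1}\one_{I_n}2^{-n}G(2^n).
\]

The variables $2^{-n/2}U_{2^n}$ and $2^{-n/2}G(2^n)$ are uniformly sub-Gaussian, and $\|h\|_\mu^2=\sum_n\mu(I_n)U_{2^n}^2$. By Jensen's inequality, any prescribed exponential moment of $\|h\|_\mu^2$ is bounded uniformly in $n_1$, once $n_0$ is large. The spatial derivatives of $h$ are uniformly bounded. Let $N\ge4$ be admissible in Lemma \ref{dist}. We can then fix $n_0$ so that $\|\phi\|_{(N)}\le C$ uniformly in $n_1$.

The first term of \eqref{exid} is now at most $C\delta_s$. So is the contribution of $k$, by \eqref{EE0}, because $\|\lambda^{-1/2}k\|_\mu^2\le C+4\sum_n\mu(I_n)G(2^n)^2$ has bounded moments. The contribution of $g\chi_{4^{-n_1-1}}$ is at most $C\|u_s\|\,\mu((0,4^{-n_1-1}])^{1/2}$, which tends to zero as $n_1\to\infty$. Hence $1\le C\delta_s$, and $D>0$ by \eqref{D}.
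\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Bis} J.-M. Bismut. \emph{Large Deviations and the Malliavin Calculus}. Birkh\"auser, 1984.

\bibitem{DN} G. Didier and H.~D. Nguyen. Asymptotic analysis of the mean squared displacement under fractional memory kernels. arXiv:1901.03007.

\bibitem{GZL} P. Ge, Z. Zhang and H. Lei. Data-driven learning of the generalized Langevin equation with state-dependent memory. \emph{Phys. Rev. Lett.} 133:077301, 2024.

\bibitem{GHMN} N. Glatt-Holtz, D. Herzog, S. McKinley and H.~D. Nguyen. The generalized Langevin equation with power-law memory in a nonlinear potential well. \emph{Nonlinearity} 33, 2020.

\bibitem{Goy09} I. Goychuk. Viscoelastic subdiffusion: from anomalous to normal. \emph{Phys. Rev. E} 80:046125, 2009.

\bibitem{Goy18} I. Goychuk. Viscoelastic subdiffusion in a random Gaussian environment. arXiv:1712.05238.

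\bibitem{GW} A. Guillin and F.-Y. Wang. Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality. \emph{J. Differential Equations} 253:20--40, 2012.

\bibitem{Hai} M. Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868.

\bibitem{HL} M. Hairer and X.-M. Li. Generating diffusions with fractional Brownian motion. arXiv:2109.06948.

\bibitem{HMN} D. Herzog, J. Mattingly and H.~D. Nguyen. Gibbsian dynamics and the generalized Langevin equation. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{Hor} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119:147--171, 1967.

\bibitem{HMVW} S. Hottovy, A. McDaniel, G. Volpe and J. Wehr. The Smoluchowski--Kramers limit of stochastic differential equations with arbitrary state-dependent friction. \emph{Comm. Math. Phys.} 336:1259--1283, 2015.

\bibitem{KV} C. Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104:1--19, 1986.

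\bibitem{KLO} T. Komorowski, C. Landim and S. Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem{Kup} R. Kupferman. Fractional kinetics in Kac--Zwanzig heat bath models. \emph{J. Stat. Phys.} 114:291--326, 2004.

\bibitem{LS} B. Leimkuhler and M. Sachs. Ergodic properties of quasi-Markovian generalized Langevin equations with configuration dependent noise and non-conservative force. arXiv:1804.04029.

\bibitem{LW} S.~H. Lim and J. Wehr. Homogenization for a class of generalized Langevin equations with an application to thermophoresis. \emph{J. Stat. Phys.} 174:656--691, 2019.

\bibitem{LWL} S.~H. Lim, J. Wehr and M. Lewenstein. Homogenization for generalized Langevin equations with applications to anomalous diffusion. arXiv:1902.06496.

\bibitem{LZ} T.~J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158:249--271, 1988.

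\bibitem{LL} L. Lyu and H. Lei. Construction of coarse-grained molecular dynamics with many-body non-Markovian memory. arXiv:2304.09044.

\bibitem{MN} S. McKinley and H.~D. Nguyen. Anomalous diffusion and the generalized Langevin equation. \emph{SIAM J. Math. Anal.} 50:5119--5160, 2018.

\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{OP} M. Ottobre and G.~A. Pavliotis. Asymptotic analysis for the generalized Langevin equation. \emph{Nonlinearity} 24:1629--1653, 2011.

\bibitem{PV} G. Papanicolaou and S.~R.~S. Varadhan. Ornstein--Uhlenbeck process in a random potential. \emph{Comm. Pure Appl. Math.} 38:819--834, 1985.

\bibitem{PSV} G.~A. Pavliotis, G. Stoltz and U. Vaes. Scaling limits for the generalized Langevin equation. arXiv:2007.16087.

\bibitem{Vil} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202, 2009.

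\bibitem{Zw} R. Zwanzig. Nonlinear generalized Langevin equations. \emph{J. Stat. Phys.} 9:215--220, 1973.

\end{thebibliography}

\end{document}
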